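\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\PT}{{\cal PT}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\hu}{\hat{u}}
\newcommand{\hv}{\hat{v}}
\newcommand{\eone}{{\bf e}_1}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Mirror symmetry and families of nonlinear modes in finite $\PT$-symmetric arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A waveguide array with gain and losses can be parity-time ($\PT$-) symmetric with respect to a parity that mixes the waveguides instead of permuting them. We prove, for every number of waveguides and every such parity, that a generic array with Kerr nonlinearity has only finitely many stationary modes, all amplitudes included. For quadrimers with two equal gains and two equal losses we list all exceptions. The list yields an explicit counterexample to the conjecture of Zezyulin and Konotop that families of modes exist whenever the leading nonlinear shifts of all eigenvalues are real. No fixed order of perturbation theory repairs this criterion. For every $r$ there is a $\PT$-symmetric array of $8r+6$ waveguides with simple real spectrum in which the first $r$ shifts of all eigenvalues are real, and yet no family bifurcates from the linear limit.
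\end{abstract}

\maketitle

Stationary waves of a conservative nonlinear medium usually form continuous families, parametrized by the power. In a medium with gain and losses a stationary wave must also balance its energy flows, and such waves are usually isolated. Systems with parity-time ($\PT$) symmetry~\cite{Bender} lie between these cases: they are open, but they can support families. Their basic discrete example is an array of optical waveguides described by the discrete nonlinear Schr\"odinger equation (see the review~\cite{RMP}).

Zezyulin and Konotop~\cite{ZK} observed that $\PT$ symmetry of the linear part of an array does not guarantee families. They studied two one-parameter sets $H_{0,1}(\beta)$ of isospectral four-site arrays, or quadrimers. A family can bifurcate from a linear mode only if the leading nonlinear shift $b^{(2)}$ of its eigenvalue is real, and they found numerically that this holds for all four modes only at $\beta\in\frac{\pi}{2}\mathbb{Z}$. They argued that families are atypical, and conjectured that reality of all the shifts $b^{(2)}$ is also sufficient. Later they suggested that a ``weak $\PT$ symmetry'' of the nonlinearity is necessary for families~\cite{ZK2}.

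The subsequent rigorous theory concerns nonlinearities that share the symmetry of the linear part. In that case families bifurcate from simple real eigenvalues~\cite{KPT,DS}, and the $\PT$-invariant modes of chains have been classified at large amplitude~\cite{PZK}. The converse has been studied mainly for continuous potentials, by formal expansions and numerics. Yang~\cite{Yang} derived an infinite hierarchy of reality conditions for a bifurcation. He also found numerically non-$\PT$-symmetric potentials in which one mode passes the first condition and fails the second. Asymmetric potentials of Wadati type do support families~\cite{Wadati}, while nonexistence for other potentials is supported by asymptotic and numerical evidence~\cite{recent}.

In this Letter we prove nonexistence results for finite arrays. First, we classify the quadrimers with the gain profile of $H_{0,1}(\beta)$ that have a family, at any amplitude, without having a permutation symmetry. This extends the finding of~\cite{ZK} to arbitrary couplings and shows that the conjectured criterion fails in this class. Second, we construct isospectral sets of arrays of arbitrary size in which only finitely many members have a bifurcating family, and deduce that no fixed number of reality conditions suffices. Third, we show for every size and every parity that the symmetry condition of~\cite{ZK2} is necessary for generic couplings, though not for all couplings.

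We consider $N$ waveguides with fields ${\bf q}(z)$ obeying
\begin{equation}
i\dot{\bf q}=-[H+F({\bf q})]{\bf q},\qquad H=K+iG.
\end{equation}
Here $K$ is real and symmetric, $G=\diag(\gamma_1,\dots,\gamma_N)\neq0$ is real, and $F({\bf q})=\diag(|q_1|^2,\dots,|q_N|^2)$. A \emph{mode} is a solution ${\bf q}=e^{ibz}w$ with real $b$ and $w\neq0$:
\begin{equation}
\label{stat}
bw=[H+F(w)]w.
\end{equation}
Modes are counted up to a constant phase. They form a semialgebraic set, which is either finite or contains an arc, called a \emph{family}~\cite{BCR}. Each mode satisfies the balance relation $w^\dag Gw=0$. Products and powers of vectors are taken componentwise, and $\sigma_{1,2,3}$ are the Pauli matrices.

As in~\cite{ZK}, the array is $\PT$ symmetric if it has a \emph{parity}, i.e.\ a real symmetric orthogonal matrix $P$ with
\begin{equation}
PK=KP,\qquad PG=-GP.
\end{equation}
A vector is $\PT$ invariant if $Pw^*=w$ for a suitable choice of its phase. We call $P$ a \emph{mirror} if it is a signed permutation matrix. An array is \emph{mirror symmetric} if at least one of its parities is a mirror. Our problem is to decide whether families exist without mirror symmetry.

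\paragraph{Linear limit--}
Let $\tb$ be a simple real eigenvalue of $H$ with eigenvector $\tw=P\tw^*$. Then $\tw^T\tw$ is real and nonzero. Choose a linear form $\ell$ with $\ell(\tw)=1$ and consider
\begin{equation}
\label{local}
[H+tF(u)]u=bu,\qquad \ell(u)=1,
\end{equation}
for real $t$ and \emph{complex} $b$. The Jacobian in $(u,b)$ is invertible at $(\tw,\tb)$, $t=0$. Hence there is a unique nearby solution, analytic in $t$, with
\[
b(t)=\tb+\sum_{j\geq1}b^{(2j)}t^j,\qquad
b^{(2)}=\frac{\sum_n|\tw_n|^2\tw_n^2}{\tw^T\tw}.
\]
The small modes with $b$ near $\tb$ are the vectors $\sqrt{t}\,u(t)$ with $t>0$ and $\IM b(t)=0$. So a family bifurcates from $\tb$ if and only if $\IM b(t)\equiv0$. The order of vanishing of $\IM b(t)$ does not depend on $\ell$, since changing $\ell$ only reparametrizes $t$. If $P$ is a mirror and $\ell=\tw^\dag$, then $(Pu^*,b^*)$ also solves (\ref{local}), so $b(t)$ is real. This is the known existence result~\cite{KPT,DS}.

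For a given $N$, finitely many coefficients decide the question. In real variables, (\ref{local}) and $\IM b=0$ form a square system of $2N$ quartic and three linear equations. If $\IM b(t)$ vanishes to a finite order $j$, the linear limit is an isolated solution of multiplicity $j$. B\'ezout's bound~\cite{Fulton} gives $j\leq4^{2N}$. Thus \emph{a family bifurcates if and only if $b^{(2j)}$ is real for all $j\leq16^N$}. We shall see that no bound independent of $N$ exists.

\paragraph{Quadrimer with two equal gains--}
Let $\gamma\neq0$, $w=(x,y)$ with $x,y\in\mathbb{C}^2$, and
\begin{equation}
\label{quad}
H=\begin{pmatrix}S+i\gamma&B\\B^T&S'-i\gamma\end{pmatrix},\quad
B=\begin{pmatrix}K_{13}&K_{14}\\K_{23}&K_{24}\end{pmatrix}.
\end{equation}
The parities are $P=\left(\begin{smallmatrix}0&R\\R^T&0\end{smallmatrix}\right)$, where $R$ is orthogonal, $S'=R^TSR$, and $BR^T$ is symmetric. After a shift of $b$ we have $S=e\sigma_3+k\sigma_1$ and $S'=e'\sigma_3+k'\sigma_1$. The $\PT$ symmetry implies
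\begin{equation}
\label{traces}
e^2+k^2=e'^2+k'^2,\quad \tr SBB^T=\tr S'B^TB.
\end{equation}
By \emph{relabeling} we mean permuting the sites within each pair and changing signs of the $w_n$. We write
\[
A=S+p\sigma_3,\qquad A'=S'+p'\sigma_3 .
\]

\textbf{(I)} \emph{A $\PT$-symmetric quadrimer (\ref{quad}) without mirror symmetry has infinitely many modes if and only if, up to relabeling, one of the following holds:}

(a) \emph{$H$ has an eigenvector with a real eigenvalue and four components of equal modulus;}

(b) \emph{$S'=S$ and $B=\gamma+ih\sigma_2$ with real $h$;}

(c) \emph{$AB=BA'$ and $BB^T=A^2+\gamma^2$ for some real $p,p'$.}

\noindent\emph{In none of these cases does a family bifurcate from a simple eigenvalue.}

Throughout the proof the quadrimer has no mirror symmetry. Suppose that $|e|=|e'|$. Relabeling gives $S'=S$, and then $K_{14}\neq K_{23}$, since otherwise $R=1$ gives a mirror. The second relation in (\ref{traces}) becomes
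\begin{equation}
\label{lin}
e(K_{14}+K_{23})+k(K_{24}-K_{13})=0.
\end{equation}
If $e=0\neq k$, then $R=\sigma_1$ gives a mirror. If $k=0\neq e$, then $R=\sigma_3$ does. Therefore
\begin{equation}
\label{normal}
S\neq0,\ |e|=|e'|\quad\Longrightarrow\quad ek\neq0 .
\end{equation}
In particular, $k=k'=0$ is possible only if $S=0$.

Put $I_n=|w_n|^2$ and introduce the effective potential $D=\diag(b-I_n)$, so that $(D-H)w=0$. The balance relation $I_1+I_2=I_3+I_4$ gives
\begin{equation}
\label{D}
D=\diag(\mu-p,\ \mu+p,\ \mu-p',\ \mu+p'),
\end{equation}
where $2p=I_1-I_2$ and $2p'=I_3-I_4$. With $X=\mu-i\gamma-A$ and $Y=\mu+i\gamma-A'$, the determinant of $D-H$ equals
\[
\det X\det Y-\tr(\adj X\,B\,\adj Y\,B^T)+(\det B)^2 .
\]
Subtracting $\det(D-H^*)=0$ from $\det(D-H)=0$, we get
\begin{equation}
\label{imdet}
\mu\tr(A^2-A'^2)+\tr(ABB^T-A'B^TB)=0 .
\end{equation}
For $S'=S$ and $p'=p$ this reduces, by (\ref{traces}), to
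\begin{equation}
\label{imdet2}
p\,(K_{14}^2-K_{23}^2)=0 .
\end{equation}
We treat separately the cases in which $D$ takes finitely and infinitely many values on the set of modes.

\paragraph{Families with a fixed potential--}
Let infinitely many modes share the same $D$. If $\ker(D-H)$ is one-dimensional, they are multiples of one vector. The differences $I_n-I_m=D_m-D_n$ are fixed, so they vanish, and (a) holds.

Otherwise, since $\|x\|=\|y\|$ on the whole kernel, the kernel is the graph $y=Ux$ of a unitary matrix $U$. Then $BU=X$ and $B^T=YU$. In particular $B$ is invertible. The relation $BB^T=XX^\dag$ and the imaginary part of $B^T=YB^{-1}X$ give
\[
BB^T=(\mu-A)^2+\gamma^2,\qquad AB=BA',
\]
and hence $B^TB=(\mu-A')^2+\gamma^2$.

If $p=p'=0$, we have (a) again. Let $(p,p')\neq(0,0)$. Then $A\neq0$, since $A=A'=0$ would mean $k=k'=0$ with $S\neq0$. Suppose $\mu\neq0$. As $A^2$ and $A'^2$ are scalar, (\ref{traces}) gives $pe=p'e'$, and $\tr A^2=\tr A'^2$ then gives $p^2=p'^2$. After relabeling, $S=S'$ and $A=A'$. Now $B$ commutes with the nonscalar symmetric matrix $A$, so $B$ is symmetric and $R=1$ gives a mirror. Hence $\mu=0$, which is (c).

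Conversely, in case (a) every nonzero multiple of the eigenvector is a mode. These are constant-intensity modes of the kind studied in~\cite{CI}.

In case (c) the matrix $U=-B^{-1}(A+i\gamma)$ is unitary. The vector $(x,Ux)$ solves (\ref{stat}) with $b=\|x\|^2/2$ whenever
\[
x^\dag\sigma_3x=2p,\qquad x^\dag U^\dag\sigma_3Ux=2p'.
\]
These are two linear equations for the Stokes vector $(x^\dag\sigma_jx)_{j=1}^3$, which ranges over $\mathbb{R}^3$. They have a line of solutions unless $U^\dag\sigma_3U=\pm\sigma_3$. In the latter case $U$ is diagonal after relabeling, and reality of $B=-(A+i\gamma)U^\dag$ forces $k=0$. Then $B$ is diagonal and $k'=0$. So $S=0$ and $R=1$ gives a mirror, which is excluded.

\paragraph{Families with a varying potential--}
Now let $D$ take infinitely many values. Then $S\neq0$. Indeed, for $S=0$ the two halves of (\ref{stat}) give
\[
\RE x^\dag By=\mu\|x\|^2-2p^2=\mu\|y\|^2-2p'^2,
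\]
so $p'=p$ after relabeling. If $p\neq0$, then by (\ref{imdet2}) either $R=1$ or $R=\sigma_3$ gives a mirror. So $D=\mu$ is an eigenvalue of $H$ and takes finitely many values.

We replace $w$ and $w^*$ by independent nonzero vectors $u$ and $v$, and allow complex $b$:
\[
(D-H)u=0,\quad (D-H^*)v=0,\quad I_n=u_nv_n .
\]
These equations imply $v^TGu=0$, so (\ref{D})--(\ref{imdet2}) remain valid. Their solution set contains an irreducible algebraic curve on which $D$ is not constant. All the variables are meromorphic on the compact Riemann surface of this curve, and $D$ has at least one pole. We examine the possible poles. Limits below refer to such a point.

Write $I_n=\lambda\hu_n\hv_n$, where $\hu\propto u$ and $\hv\propto v$ have finite nonzero limits. Let $Z$ be the set of sites at which $D_n$ stays finite. For $n\notin Z$ we have $\hu_n,\hv_n=O(1/D_n)$. Hence the limits of $\hu$ and $\hv$ are null vectors of the $Z$-blocks of $D-H$ and $D-H^*$. Since $\gamma\neq0$, the set $Z$ cannot be a single site. By (\ref{D}) it cannot have three sites. So $Z=\{j,l\}$.

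If $K_{jl}\neq0$, both null vectors have two nonzero components. If $K_{jl}=0$, their supports are disjoint, because $H_{nn}\neq H_{nn}^*$. In that case we normalize $\hu_j=\hv_l=1$, so that $D_j\to H_{jj}$ and $D_l\to H_{ll}^*$. Eliminating the other two sites gives
\begin{equation}
\label{schur}
\hv_j=\frac{\Sigma^-}{2i\gamma_j+o(1)},\qquad
\hu_l=-\frac{\Sigma^+}{2i\gamma_l+o(1)} .
\end{equation}
Here $\Sigma^\pm=\sum_{n,m\notin Z}K_{jn}\Gamma^\pm_{nm}K_{ml}$, and $\Gamma^+$, $\Gamma^-$ are the inverses of the blocks of $D-H$, $D-H^*$ complementary to $Z$. The elimination also shows that $\hu$ and $\hv$ vanish outside the connected components of $j$ and $l$, respectively. As $I\not\equiv0$, the sites $j$ and $l$ must be joined by a path of nonzero couplings.

Suppose that $Z=\{1,2\}$; the case $\{3,4\}$ is analogous. Then $p'\to\infty$, while $\mu$ and $p$ stay finite. Both $\det(\mu\pm i\gamma-A)$ tend to zero, so $\mu\to0$. From $2p'=I_3-I_4=\lambda\,O(p'^{-2})$ we get $1/\lambda=O(p'^{-3})$. The definition of $p$ and the balance relation now give
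\[
\hu_1\hv_1-\hu_2\hv_2=O(p'^{-3}),\quad \hu_1\hv_1+\hu_2\hv_2=O(p'^{-2}).
\]
Both products tend to zero. Hence $k=0$, and so $k'\neq0$. Taking $j=1$, $l=2$, we have $\hv_1-\hu_2=O(p'^{-3})$. With $m_n=K_{1n}K_{2n}$ and $m'=K_{13}K_{24}+K_{14}K_{23}$,
\begin{multline*}
\Sigma^\pm=-\frac{1+o(1)}{p'^2}\big[(p'+e')(m_3-m_4)\\
+(\mu\pm i\gamma)(m_3+m_4)+k'm'\big].
\end{multline*}
By (\ref{schur}), the order $p'^{-1}$ of $\hv_1-\hu_2$ gives $m_3=m_4$, and the order $p'^{-2}$ then gives $m'=0$. The two terms of $m'$ have zero sum and product $m_3^2\geq0$. So both vanish, and $m_3=m_4=0$. Thus one row of $B$ is zero and site 1 or site 2 is isolated, a contradiction.

So $Z$ has one site in each pair, say $Z=\{1,3\}$. Singularity of the two $Z$-blocks means that $D_1-e$ and $D_3-e'$ have a common limit $d$, with
\begin{equation}
\label{d}
d^2+\gamma^2=K_{13}^2 .
\end{equation}
Also $p\to\infty$ and $D_{2,4}=2p+O(1)$. From $D_1-D_3=I_2-I_4$ and $2p=I_1-I_2$ we obtain
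\begin{equation}
\label{ratio}
(D_1-D_3)(\hu_1\hv_1-\hu_2\hv_2)=2p\,(\hu_2\hv_2-\hu_4\hv_4).
\end{equation}
We claim that $e=e'$. For $K_{13}\neq0$ this is the limit of (\ref{ratio}).

For $K_{13}=0$ we may take $j=1$, $l=3$, exchanging $u\leftrightarrow v$ and $\gamma\to-\gamma$ if necessary. Multiplying (\ref{ratio}) by $2p$ and using (\ref{schur}), we find in the limit
\[
(e-e')(kK_{23}+k'K_{14})=2i\gamma\,(kK_{23}-k'K_{14}).
\]
All parameters are real, so
\begin{equation}
\label{zero13}
kK_{23}=k'K_{14},
\end{equation}
and $e=e'$ unless both sides of (\ref{zero13}) vanish. Suppose they do. Sites 1 and 3 are not isolated and $(k,k')\neq(0,0)$, which forces $kk'\neq0$ and $K_{14}=K_{23}=0$. Connectedness gives $K_{24}\neq0$, and (\ref{traces}) again yields $e=e'$.

We have shown that at every pole $K_{jj}=K_{ll}$ and $D_j-D_l\to0$. Relabel so that one pole has $Z=\{1,3\}$ and $S'=S$. By (\ref{normal}), $ek\neq0$, so every pole has $Z=\{1,3\}$ or $Z=\{2,4\}$. The function
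\[
p-p'=D_3-D_1=D_2-D_4
\]
therefore vanishes at all poles of $D$ and is finite elsewhere. On a compact surface it must vanish identically.

Equations (\ref{imdet2}) and (\ref{lin}) now give $K_{14}=-K_{23}=h\neq0$ and $K_{13}=K_{24}$. This violates (\ref{zero13}), so $K_{13}\neq0$. At the chosen pole the limits of $\hu$ and $\hv$ are proportional to $(K_{13},0,d\mp i\gamma,0)$. The leading order of the identity $I_2=I_4$ reads $khK_{13}d=0$. Hence $d=0$ and, by (\ref{d}), $K_{13}=\pm\gamma$. Up to the sign of $y$ this is case (b).

Conversely, in case (b) the substitution $y=-ix$ reduces (\ref{stat}) to a conservative dimer with the Hermitian matrix $S+h\sigma_2$. The dimer has modes of every power, namely the extrema of its energy on spheres. On the quotient by the subspace $y=-ix$ the matrix $H$ acts as $S-h\sigma_2$, which has the same spectrum. So no eigenvalue of $H$ is simple.

It remains to exclude a bifurcation from a simple eigenvalue $\tb$. Case (b) does not occur, so $D$ takes finitely many values and equals $\tb$ along the family. Then $\tw=(x,R^Tx^*)$ has components of equal modulus. Thus $\RE xx^\dag=\|x\|^2/2+\xi\sigma_1$, and $\xi R^T\sigma_1R$ has zero diagonal. If $\xi\neq0$, then $R$ is a signed permutation, which is excluded. So $\xi=0$, i.e.\ $x\propto(1,\pm i)$. But then $\tw^T\tw=0$ and $\tb$ is not simple. This proves (I).

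\paragraph{Quadrimers without families--}
The matrices $H_{0,1}(\beta)$ of~\cite{ZK} arise from the chain $K_{nm}=\delta_{|n-m|,1}$ by orthogonal transformations of $x$ and of $y$. Take any such transform without mirror symmetry. Its $B$ is singular, which excludes (b) and (c). The eigenspaces of a chain are one-dimensional, so the preceding argument shows that (a) requires $x\propto(1,\pm i)$. This property is preserved by orthogonal transformations. In the chain itself it gives $(\tb-i\gamma)^2=-1$ and $\tw_3=-2\tw_1$, contrary to $\|x\|=\|y\|$. For $H_{0,1}(\beta)$ the condition $|e|=|e'|$, needed for a mirror, means $\sin2\beta=0$. Hence \emph{for every $\gamma\neq0$ and every $\beta\notin\frac{\pi}{2}\mathbb{Z}$ these arrays have only finitely many modes}.

Now consider
\begin{equation}
\label{counter}
K=\begin{pmatrix}0&3&5&-5\\3&0&-1&-1\\5&-1&3&0\\-5&-1&0&-3\end{pmatrix},\qquad\gamma=\sqrt{19}.
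\end{equation}
\emph{This quadrimer is $\PT$ symmetric, its spectrum is real and simple, and all four shifts $b^{(2)}$ are real. Nevertheless it has only finitely many modes.}

A parity is given by $R=(1-i\sigma_2)/\sqrt2$, for which $BR^T=\sqrt2\,(2+3\sigma_3)$. For $\tw=(x,R^Tx^*)$ and $x=a+ic$ with real $a,c$, the linear problem is ${\cal M}\binom{a}{c}=0$, where
\[
{\cal M}=\begin{pmatrix}M_+&-\gamma\\\gamma&M_-\end{pmatrix},\quad
M_\pm=3\sigma_1\pm BR^T-\tb .
\]
We have $\det M_\pm+\gamma^2=\tb(\tb\mp4\sqrt2)$ and $\det{\cal M}=\tb^4-32\tb^2+76$. So $\tb^2=16\pm6\sqrt5$, and the four eigenvalues are real and distinct.

At an eigenvalue, $\adj{\cal M}=\rho\binom{a}{c}\binom{a}{-c}^T$ with $\rho\neq0$. Its blocks give
\begin{align*}
\rho\,aa^T&=\det M_-\,\adj M_++\gamma^2M_-,\\
-\rho\,cc^T&=\det M_+\,\adj M_-+\gamma^2M_+,\\
-\rho\,ac^T&=\gamma\,(\adj M_+\adj M_-+\gamma^2).
\end{align*}
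The symmetric traceless parts of $\rho(aa^T+cc^T)$ and $\rho\,ac^T$ are therefore
\[
-6\sqrt2\,\tb\,(\tb\sigma_3+4\sigma_1)\quad\text{and}\quad-6\gamma\,(4\sigma_3+\tb\sigma_1).
\]
Direct expansion gives
\[
\IM\sum_n|\tw_n|^2\tw_n^2=(a^T\sigma_3c)(x^\dag\sigma_3x)-(a^T\sigma_1c)(x^\dag\sigma_1x).
\]
The right side is proportional to $4\tb-4\tb=0$, so every $b^{(2)}$ is real. On the other hand, $|e|\neq|e'|$ rules out a mirror. The simple spectrum excludes (a) and (b). Case (c) requires a scalar $BB^T$, whereas $BB^T=\diag(50,2)$. By (I) there is no family.

Four is the least size of such an example. Indeed, $(\gamma_n+\gamma_m)P_{nm}=0$, so every parity is a mirror when the $\gamma_n$ are distinct. For a $\PT$-symmetric array with $N\leq3$ they always are.

For $N=4$ the only other profile with a repeated entry is $G=\diag(\gamma,-\gamma,0,0)$. Suppose that such an array has no mirror symmetry. Up to a sign change, $P=\sigma_1\oplus P'$, where $P'$ has eigenvalues $\pm1$ and eigenvectors $n_+=(\cos\theta,\sin\theta)$, $n_-=(-\sin\theta,\cos\theta)$, with $\sin4\theta\neq0$. Sites 1 and 2 couple to the other pair through the vectors $\phi_+n_+\pm\phi_-n_-$. Both $\phi_\pm$ are nonzero, since otherwise $P'$ could be replaced by $\pm1$.

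For an eigenvector $\tw=(\eta,\eta^*,\alpha_+n_++i\alpha_-n_-)$ with real $\alpha_\pm$,
\[
\IM\sum_n|\tw_n|^2\tw_n^2=-\tfrac12\alpha_+\alpha_-(\alpha_+^2-\alpha_-^2)\sin4\theta .
\]
If $\alpha_+=0$, the last two rows of $H\tw=\tb\tw$ give $\RE\eta=0$, and the first row then gives $\tw=0$. Likewise $\alpha_-\neq0$. For a simple real spectrum, the completeness relation $\sum\tw\tw^T/(\tw^T\tw)=1$ implies $\sum(\alpha_+^2-\alpha_-^2)/(\tw^T\tw)=2$, where the sums run over the eigenvectors. So some $b^{(2)}$ is not real. Together with (I), this shows that \emph{a $\PT$-symmetric array with $N\leq4$ and simple real spectrum has families bifurcating from all its eigenvalues if and only if it is mirror symmetric}.

\paragraph{``Two-armed'' dimer--}
We now attach a conservative network to each site of a $\PT$-symmetric dimer. Let $L$ be a real symmetric $M\times M$ matrix, $M\geq3$. Let $E=\eone\eone^T$, and let $Q$ be orthogonal with $Q\eone=\eone$. For fixed $\kappa>\gamma>0$ put
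\begin{equation}
\label{arms}
H_Q=\begin{pmatrix}L+i\gamma E&\kappa E\\\kappa E&QLQ^T-i\gamma E\end{pmatrix}.
\end{equation}
These arrays have $N=2M$ sites and the parity $\left(\begin{smallmatrix}0&Q^T\\Q&0\end{smallmatrix}\right)$. They are isospectral, and $Q$ ranges over a group of dimension $(M-1)(M-2)/2$. Let $\delta=\sqrt{\kappa^2-\gamma^2}$. We assume that the entries $L_{nm}$, $n\leq m$, are algebraically independent over $\mathbb{Q}(\delta)$. This holds for almost every $L$.

\textbf{(II)} \emph{The spectrum of $H_Q$ is real and simple. If $Q$ is a signed permutation, families bifurcate from all eigenvalues. Otherwise they bifurcate from none. If $M\geq4r+3$, then $L$ and $Q$ can be chosen so that no family bifurcates, although $b^{(2)},\dots,b^{(2r)}$ are real for every eigenvalue.}

We use the constant-phase substitution known for $\PT$-symmetric couplers~\cite{Driben}. Let $\zeta_\pm=(\pm\delta-i\gamma)/\kappa$, so that $|\zeta_\pm|=1$. For real $x,y$ with $x_1=y_1$, the vector $w=(x,\zeta_\pm y)$ solves (\ref{stat}) if and only if
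\begin{equation}
\label{cons}
Cx+x^3=bx,\qquad C'y+y^3=by,
\end{equation}
where $C=L\pm\delta E$ and $C'=QCQ^T$.

The vector $\eone$ is cyclic for $L$. Hence $\det(L-b)$ and $\det(\hat L-b)$ are coprime, where $\hat L$ is $L$ without its first row and column. It follows that $L\pm\delta E$ have $2M$ distinct eigenvalues, none of which is an eigenvalue of $\hat L$, and that their eigenvectors have nonzero first components. By the linear version of (\ref{cons}), these are the eigenvalues of $H_Q$.

Each eigenvalue gives an analytic branch $b=b_j(t;L)$ of the first equation in (\ref{cons}), parametrized by $t=x_1^2$. The second equation has the branch $b_j(t;QLQ^T)$. If the two branches agree through order $t^r$, then $(x,\zeta_\pm y)/\sqrt t$ solves (\ref{local}), with $\ell(u)=u_1$ and real $b$, up to $O(t^{r+1})$. Since the Jacobian is invertible, $b^{(2)},\dots,b^{(2r)}$ are then real.

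Conversely, take a small mode with $b$ near an eigenvalue, and choose $w_1>0$. Since $\hat L-b$ is invertible, the field in each arm is uniquely determined by its first component, so the ratios of its components are real. The balance relation gives $|w_{M+1}|=w_1$. The imaginary part of the first equation then gives $w_{M+1}=\zeta_\pm w_1$. Thus a family bifurcates if and only if
\begin{equation}
\label{match}
b_j(t;L)\equiv b_j(t;QLQ^T).
\end{equation}
This holds when $Q$ is a signed permutation. To prove the converse we show that a single branch determines the whole arm.

We use the coding of solutions in the anticontinuum limit~\cite{ELS}. Regard the entries of $C$ as variables for the moment. For large $|b|$, the implicit function theorem gives $3^M$ solutions $x=\sqrt b\,[s+O(1/b)]$ of $Cx+x^3=bx$, one for each $s\in\{0,\pm1\}^M$. The values $t_s=x_1^2$ are Laurent series in $1/b$ with coefficients in $\mathbb{Q}[C]$. For $s_1=0$ we have $t_s=(Cs)_1^2/b+O(b^{-2})$. For $s_1=1$,
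\begin{multline}
\label{ts}
t_s=b-(Cs)_1-\frac1b\sum_{n>1}C_{1n}\Big[\big(1-\tfrac32s_n^2\big)(Cs)_n\\
+\tfrac12s_n(Cs)_1\Big]+O(b^{-2}).
\end{multline}
So the series $t_s$ are distinct, apart from $t_s=t_{-s}$.

The equations have leading terms $x_n^3$. Their quotient ring is therefore free of rank $3^M$ over $\mathbb{Q}[C,b]$. Multiplication by $x_1^2$ in this ring has the characteristic polynomial $\prod_s(t-t_s)=t\chi_C^2$, where
\[
\chi_C(t,b)=\prod_{\pm s\neq0}(t-t_s)
\]
has one factor for each pair $\pm s$. Being a monic square root, $\chi_C$ lies in $\mathbb{Q}[C,b,t]$. It vanishes at $t=x_1^2$ for every solution with $x_1\neq0$.

The polynomial $\chi_C$ is irreducible in $(C,b,t)$. Indeed, for $x\neq0$ the map $C\mapsto Cx$ on complex symmetric matrices is onto. So the solutions $(C,b,x)$ with $x\neq0$ form an affine bundle over the space of $(b,x)$, which is an irreducible variety. One irreducible factor of $\chi_C$ vanishes on this whole variety. It has all the $t_s$, $s\neq0$, as roots, and so it is $\chi_C$ itself.

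Now give $C$ its algebraically independent values. By Gauss's lemma $\chi_C(t,b)$ is irreducible over the field $\mathbb{Q}(C)$. It stays irreducible over $\mathbb{C}$: a factor monic in $t$ is a product of some of the $t-t_s$, so its coefficients belong to $\mathbb{Q}(C)$.

If (\ref{match}) holds for one $j$, then $\chi_C$ and $\chi_{C'}$ have infinitely many common zeros. Hence $\chi_C$ divides $\chi_{C'}$. Both are monic of the same degree in $t$, so they are equal and have the same roots $t_s$. By (\ref{ts}), the matrices $C$ and $C'$ then have the same function
\[
\sum_{s:\,s_1=1}e^{\tau(Cs)_1}=e^{\tau C_{11}}\prod_{n>1}\big(1+2\cosh\tau C_{1n}\big).
\]
Its zeros nearest to $\tau=0$ determine the largest $|C_{1n}|$. Dividing out that factor and repeating, we recover all the $|C_{1n}|$ and $C_{11}$.

So there is a signed permutation $\Pi$, fixing $\eone$, such that $\Delta=\Pi^TC'\Pi-C$ has zero first row. The numbers $(Cs)_1$ are distinct. Hence the series (\ref{ts}) for $C$ and for $\Pi^TC'\Pi$ agree for each $s$ separately, and
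\[
\sum_{n,m>1}C_{1n}\big(1-\tfrac32s_n^2\big)\Delta_{nm}s_m=0
\]
on $\{0,\pm1\}^{M-1}$. On this set $s_n^3=s_n$, and the monomials with exponents at most two are linearly independent. The coefficients of $s_n^2s_m$ give $\Delta_{nm}=0$ for $n\neq m$. The coefficients of $s_n$ then give $\Delta_{nn}=0$. Thus $\Pi^TQ$ commutes with $C$ and fixes the cyclic vector $\eone$, so $Q=\Pi$.

For the last part of (II), let $\Phi(L)\in\mathbb{R}^{2Mr}$ list the coefficients of $t,\dots,t^r$ in all the $b_j(t;L)$. It is analytic on the open set of matrices for which $\eone$ is cyclic. The rank of $Q\mapsto\Phi(QLQ^T)$ at $Q=1$ attains its maximum on a nonempty open set of $L$. Choose $L$ in this set with algebraically independent entries. The rank is then constant near $Q=1$, and the level set through $Q=1$ is locally a manifold of dimension at least
\[
\tfrac12(M-1)(M-2)-2Mr .
\]
For $M\geq4r+3$ this is positive, so the level set contains a $Q$ that is not a signed permutation. This proves (II).

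\paragraph{Generic arrays--}
We turn to arbitrary $N$, $G$ and $P$. Fix $G\neq0$ and a real symmetric orthogonal $P$ with $PG=-GP$. Let $\cK$ be the linear space of real symmetric matrices commuting with $P$. ``Generic'' will mean outside the zero set of some nonzero polynomial on $\cK$.

\textbf{(III)} \emph{If $P$ is not a mirror, then for generic $K\in\cK$ the array has only finitely many modes. If $P$ is a mirror and $\rank G>2$, then for generic $K\in\cK$ all but finitely many modes are $\PT$ invariant.}

Neither a real spectrum nor a small amplitude is assumed. The second part is a discrete counterpart of the absence of asymmetric families argued perturbatively in~\cite{Yang2}.

Let $V_\pm\subset\mathbb{R}^N$ be the eigenspaces of $P$, with projectors $P_\pm$. The matrix $G$ maps each of them into the other and is nonzero on both. Below $a\in V_+$ and $c,d\in V_-$. We first show that $P$ is a mirror if
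\begin{equation}
\label{weak}
P_+[(a^2+d^2)d]=0\quad\text{for all }a,d .
\end{equation}
By polarization, (\ref{weak}) implies that $\diag(a^2)$ and $\diag(d^2)$ preserve $V_-$, so they commute with $P$. If $P_{nm}\neq0$ with $n\neq m$, then $a_n^2=a_m^2$ and $d_n^2=d_m^2$ identically. Thus $a_n=\epsilon a_m$ and $d_n=\epsilon'd_m$ with fixed signs. These signs are opposite, because $V_+\oplus V_-=\mathbb{R}^N$. Hence $(Pw)_n=\epsilon w_m$ for all $w$, as required. The weak $\PT$ symmetry of~\cite{ZK2} means that $F(w)w$ is fixed by $\PT$ whenever $w$ is. It implies (\ref{weak}), so it holds exactly when $P$ is a mirror.

To prove (III) we read (\ref{stat}) as a linear equation for $(K,b)$:
\[
(K-b)w=-f(w),\qquad f(w)=iGw+F(w)w .
\]
Call $w$ \emph{admissible} if $f(w)$ belongs to the real space $\cL_w=\{Kw:K\in\cK\}$. For admissible $w$ the solutions $(K,b)$ form an affine space of dimension $\dim\cK+1-\dim\cL_w$. For other $w$ there are none.

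We stratify the vectors $w$ by the numbers $r_\pm\in\{0,1,2\}$, the dimensions of the real spans of $\RE P_\pm w$ and $\IM P_\pm w$. In an eigenspace of dimension $n$, the vectors with $r_\pm=2$ form a set of dimension $2n$ and contribute $2n-1$ to $\dim\cL_w$. For $r_\pm=1$ these numbers are $n+1$ and $n$. So a stratum has dimension $\dim\cL_w+\nu$, where $\nu\in\{1,2\}$ counts the nonzero projections $P_\pm w$.

Suppose that a semialgebraic set of admissible vectors has codimension at least $\nu$ in its stratum. The corresponding triples $(K,b,w)$, taken modulo the phase, then form a semialgebraic set of dimension at most $\dim\cK$. Its fiber over a generic $K$ is finite~\cite{BCR}. It remains to check the codimensions. We use the fact that polynomials without a common complex factor vanish simultaneously in codimension at least two.

Let $\nu=1$, say $P_-w=0$. Admissibility requires $iGw+P_-F(w)w=0$. The linear term is not identically zero on the stratum, so the codimension is at least one.

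Let $r_+=r_-=2$; this stratum is open. Multiplying (\ref{stat}) by $w^\dag$ and by $w^\dag P$ and taking imaginary parts, we find that admissible vectors annihilate
\[
g_1=\sum_n\gamma_n|w_n|^2,\quad
g_2=\sum_{n\neq m}P_{nm}(|w_m|^2-|w_n|^2)w_n^*w_m .
\]
The quadratic form $g_1$ has rank at least four, so it is irreducible. It is invariant under independent phase rotations of the $w_n$, whereas the terms of $g_2$ transform by distinct characters. If $g_1$ divides $g_2$, it therefore divides each term. Then $g_1\propto|w_m|^2-|w_n|^2$ for every pair $n\neq m$ with $P_{nm}\neq0$. So there is just one such pair, $\rank G=2$, and $P$ is a mirror. This case is excluded in (III).

Let $r_+=1$, $r_-=2$; the opposite case follows by $P\to-P$. Up to a phase, $w=a+c+id$. Admissibility requires $g_1=0$ and $P_+\IM f=0$, that is,
\[
a^TGc=0,\qquad Gc+P_+\big[\big((a+c)^2+d^2\big)d\big]=0 .
\]
A common factor of these polynomials does not depend on $d$. Setting $d=0$, we see that it divides all components of $Gc$. So it is a linear form in $c$, and $\rank G=2$. Setting $c=0$ then gives (\ref{weak}), so $P$ is a mirror. This is the same excluded case.

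Finally, let $r_+=r_-=1$. Up to a phase, $w=a+e^{i\theta}d$. Admissibility requires
\[
\cos\theta\;a^TGd=0,\quad P_+\IM f=0,\quad P_-\IM(e^{-i\theta}f)=0 .
\]
Fix $\theta$ with $\cos\theta\neq0$. A common factor of these polynomials in $(a,d)$ divides $a^TGd$, so it is homogeneous. It must then divide the linear parts $\cos\theta\,Gd$ and $\cos\theta\,Ga$ of the other two expressions, which is impossible. The codimension is again at least two.

The remaining vectors, with $\cos\theta=0$, are $\PT$ invariant. This proves the second part of (III). They have codimension one in the stratum, and the admissible ones also satisfy $P_+[(a^2+d^2)d]=0$. If $P$ is not a mirror, this condition is nontrivial and raises the codimension to two. This proves the first part.

The couplings for which $H$ has a simple real spectrum form an open subset of $\cK$. It contains the large multiples of any $K\in\cK$ with simple spectrum. Also, if an entry of $G$ is repeated, an orthogonal transformation commuting with $G$ turns $P$ into a parity that is not a mirror. Hence \emph{a gain profile guarantees families in every $\PT$-symmetric array with simple real spectrum if and only if all its entries are distinct}.

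Genericity cannot be dropped from (III), even for a simple real spectrum. Let $W_{nj}=(-1)^{n\cdot j}/\sqrt8$, with $n,j\in\mathbb{Z}_2^3$, and let $W'$ be $W$ with two columns interchanged. Take (\ref{quad}) with the $8\times8$ blocks
\[
S=W\Lambda W^T,\quad S'=W'\Lambda W'^T,\quad B=\kappa WW'^T,
\]
where $\Lambda$ is real and diagonal and the numbers $\Lambda_{jj}\pm\delta$ are distinct. These numbers are the eigenvalues of $H$. The eigenvectors $(W_j,\zeta_\pm W'_j)$, built from the $j$th columns, have components of equal modulus. So each of the sixteen linear modes generates a family.

The parities of this array have $R=W\Omega W'^T$ with $\Omega=\diag(\pm1)$. If such an $R$ were a signed permutation, the sums $|\sum_nW_{ni}W_{nj}W_{nl}W_{nm}|$ would be the same for $W$ and $W'$. For $W$ they are nonzero exactly when $i+j+l+m=0$, and a transposition of $\mathbb{Z}_2^3$ does not preserve this relation. The array thus has no mirror symmetry, and the criterion found for $N\leq4$ does not extend to all $N$.

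\smallskip

In summary, for a generic $\PT$-symmetric array with Kerr nonlinearity and unbroken symmetry, the parity decides whether families of modes exist. They exist if it permutes the waveguides, up to signs, and otherwise the modes are finite in number. For quadrimers with two equal gains and two equal losses, the families without mirror symmetry fall into three explicit classes, and none of them starts at a simple eigenvalue. The quadrimer (\ref{counter}) shows that reality of all leading shifts is not sufficient for a family, and the arrays (\ref{arms}) show the same for any fixed number of shifts.

We have not addressed stability, nor described all exceptional couplings in larger arrays. The number of reality conditions needed to decide a bifurcation grows at least linearly and at most exponentially with $N$. Its true growth remains open.

\end{document}
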